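\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bits}{\{0,1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Domination Mappings and Symmetry:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\cB(n,w)$ consist of the binary words of length $n$ with at most
$w$ ones. An $(m,n,w)$-domination mapping is an injection of $\bits^m$
into $\cB(n,w)$ in which each output position is controlled by some
input position: a zero in the latter forces a zero in the former.
Chee, Etzion, Kiah, and Vardy proved that, once $m$ is large in terms
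of $w$, such a mapping exists whenever $|\cB(n,w)| \ge 2^m$.

In this paper, we give a short proof of their theorem, with the explicit
threshold $m \ge 3w\log_2(2w)$. We let all input positions but one
control equally many output positions. By symmetry, Hall's condition
then reduces to three immediate cases. The same argument shows that no
threshold is needed when $m$ divides $n$, and proves the existence of
two perfect mappings previously found by computer.
\end{abstract}

\section{Introduction}

Throughout, $m$, $n$, and $w$ are positive integers, and
$[n]=\{1,2,\ldots,n\}$. We identify a binary word with the set of
positions of its ones, so that $|y|$ is the Hamming weight of $y$. The
\emph{Hamming ball} of radius $w$ is then
$\cB(n,w)=\{y\subseteq[n] : |y|\le w\}$. A \emph{domination graph} is a
bipartite graph with left vertices $[m]$ and right vertices $[n]$ in
which every right vertex has a neighbor. The following notion is taken
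from~\cite{CEKV,CEKVW}.

\begin{definition}
Let $G$ be a domination graph. An injection
$\varphi\colon\bits^m\to\cB(n,w)$ is {\bfseries $G$-dominating} if
$x_i=0$ implies $\varphi(x)_j=0$ for every word $x$ and every edge
$(i,j)$ of $G$. It is an {\bfseries $(m,n,w)$-domination mapping} if it
is $G$-dominating for some domination graph $G$.
\end{definition}

\begin{example}
Put $\varphi(111)=0001$, and $\varphi(x_1x_2x_3)=x_1x_2x_30$ for the
other seven words of length three. This is a $(3,4,2)$-domination
mapping, for the graph with edges $(1,1)$, $(2,2)$, $(3,3)$, $(3,4)$.
\hfill$\Box$
\end{example}

\subsection{Applications and earlier work}

Domination mappings originate in coding for on-chip buses. A cooling
code~\cite{cooling} avoids transitions on the hottest wires of a bus.
Composing it with a domination mapping retains this ability, and also
limits each transmission to $w$ transitions~\cite{CEKVW}.

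Injectivity requires $|\cB(n,w)|\ge 2^m$. The main theorem of Chee,
Etzion, Kiah, and Vardy \cite[Theorem~1]{CEKV} asserts that nothing more
is required once $m$ reaches some threshold $m_0(w)$. Their proof, the
only earlier one known to us, takes a domination graph whose left degrees
differ by at most one and applies Hall's theorem to an associated
\emph{compatibility graph}. A set violating Hall's condition is first made
closed under descendants. It is then balanced one position at a time, and
each step is controlled by an analysis of its maximal words and by
asymptotic estimates of its neighborhood. An explicit threshold is
obtained there when $m$ divides $n$.

\subsection{Our contributions}

We prove the theorem of Chee, Etzion, Kiah, and Vardy in the following
explicit form.

\begin{theorem}\label{thm:main}
Let $w\ge1$ and $m\ge 3w\log_2(2w)$. If $|\cB(n,w)|\ge 2^m$, then there
is an $(m,n,w)$-domination mapping.
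\end{theorem}

We keep the compatibility graph and the use of Hall's theorem
from~\cite{CEKV}. The new step is the choice of the domination graph,
which the theorem leaves free. Rather than making all the left degrees
nearly equal, we make $m-1$ of them \emph{exactly} equal and give the
remainder to the last vertex. Hall's condition then has to be checked only
for sets of words that are symmetric in the first $m-1$ positions, and
for such sets it can be read off directly.

Using symmetry in matching problems is a standard idea. In
\cite[Section~5]{CEKV}, symmetries of the compatibility graph serve to
shrink a linear program. The version we need, Lemma~\ref{lem:sym}, is
folklore. It rests on the supermodularity of the deficiency, which goes
back to Ore~\cite{Ore} (see also \cite[Chapter~1]{LP}), and a related
reduction is given by Alon, Aydinian, and Huang \cite[Lemma~2.1]{AAH}.
We include its proof, so that Hall's theorem is the only result we quote.

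Section~\ref{sec:basic} sets up the matching problem, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:small}, which is not needed for that proof, records two
consequences of the argument for small parameters.

\section{Basic Properties of Compatibility Graphs}\label{sec:basic}

A partition of $[n]$ into nonempty \emph{blocks} $J_1,J_2,\ldots,J_m$
determines a domination graph $G$, in which $i$ is joined to the
positions of $J_i$. Write $\cS=\bits^m$ and $\cR=\cB(n,w)$. For
$y\in\cR$, let
\[
\sigma(y)=\{i\in[m] : y\cap J_i\ne\varnothing\},
\]
and note that $|\sigma(y)|\le w$. The \emph{compatibility graph} has left
side $\cS$ and right side $\cR$, with $x$ adjacent to $y$ when
$\sigma(y)\subseteq x$. A $G$-dominating mapping is thus the same thing
as a matching of this graph that covers $\cS$. As usual, $N(X)$ denotes
the set of neighbors of a set $X$ of vertices.

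\begin{theorem}[Hall~\cite{Hall}]\label{thm:Hall}
A finite bipartite graph has a matching covering its left side if and
only if $|N(X)|\ge|X|$ for every set $X$ of left vertices.
\end{theorem}

Call a set of left vertices \emph{invariant} if it is mapped onto itself
by every automorphism of the graph that preserves the two sides.

\begin{lemma}\label{lem:sym}
In Theorem~\ref{thm:Hall}, it suffices that $|N(X)|\ge|X|$ for every
invariant set $X$.
\end{lemma}

\begin{proof}
Let $d(X)=|X|-|N(X)|$. Since $N(X\cup Y)=N(X)\cup N(Y)$ and
$N(X\cap Y)\subseteq N(X)\cap N(Y)$, we have
\[
d(X\cup Y)+d(X\cap Y)\ \ge\ d(X)+d(Y).
\]
So if $X$ and $Y$ both maximize $d$, then so does $X\cup Y$. Hence the
union of all maximizers is a maximizer. It is invariant, because
automorphisms permute the maximizers. Therefore $\max d\le0$.
\end{proof}

\section{Existence Proof}\label{sec:proof}

We first show that when all blocks but the last have the same size, two
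counting conditions are enough. Let
$\cR_0=\{y\in\cR : y\cap J_m=\varnothing\}$.

\begin{lemma}\label{lem:key}
Suppose that $|J_1|=\cdots=|J_{m-1}|$. If $|\cR|\ge2^m$ and
$|\cR_0|\ge2^{m-1}$, then there is a $G$-dominating mapping.
\end{lemma}

\begin{proof}
Let $X\subseteq\cS$ be invariant. By Lemma~\ref{lem:sym}, we need only
show that $|N(X)|\ge|X|$. A permutation of $[m-1]$, applied both to the
positions of $x$ and to the equal-sized blocks of $y$, is an automorphism
of the compatibility graph. Hence $X$ is closed under permuting the first
$m-1$ positions.

Call $x\in\cS$ \emph{light} if $|x|\le w$, and \emph{heavy} otherwise.
For a light word $x$, put $t(x)=\{\min J_i : i\in x\}\in\cR$. Since
$\sigma(t(x))=x$, the map $t$ assigns distinct neighbors to distinct
light words. A heavy word has at least $w$ ones among its first $m-1$
positions. Given any $y\in\cR$, we can permute these positions so that
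the word contains $\sigma(y)\setminus\{m\}$. Thus if $X$ has a heavy word
$x$, then $N(X)\supseteq\cR_0$, and if moreover $m\in x$, then
$N(X)=\cR$. There are three cases.
\begin{enumerate}
\item[(a)] \emph{$X$ has no heavy word.} Then $|N(X)|\ge|t(X)|=|X|$.

\item[(b)] \emph{$X$ has a heavy word containing $m$.} Then
$|N(X)|=|\cR|\ge2^m\ge|X|$.

\item[(c)] \emph{$X$ has a heavy word, but all words of
$X_1=\{x\in X : m\in x\}$ are light.} Then $N(X)$ contains the disjoint
sets $\cR_0$ and $t(X_1)$, so $|N(X)|\ge2^{m-1}+|X_1|\ge|X|$.\qedhere
\end{enumerate}
\end{proof}

It remains to observe that, for large $m$, a last block of size less
than $m$ meets at most half of the words in the ball.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=m/w$ and $r_0=3\log_2(2w)$, so that $r\ge r_0$ and
$3\le r_0\le3w$. As $2^r/r$ increases for $r\ge3$, we have
$2^r/r\ge 8w^3/r_0>2w^2$. Since $(n+1)^w\ge|\cR|\ge2^m$, it follows that
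$n+1\ge2^r>2mw$. Hence $n\ge2mw$.

Write $n=(m-1)\delta+s$ with integers $\delta\ge1$ and $1\le s\le m-1$.
Choose $J_1,\ldots,J_{m-1}$ of size $\delta$ and $J_m$ of size $s$. The
words of $\cR$ have at most $w|\cR|$ ones in total, spread equally over
the $n$ positions. So at most $sw|\cR|/n\le|\cR|/2$ of these words meet
$J_m$. Therefore $|\cR_0|\ge|\cR|/2\ge2^{m-1}$, and Lemma~\ref{lem:key}
applies.
\end{proof}

\section{Small Parameters}\label{sec:small}

When all $m$ blocks can be given the same size, case~(c) disappears, and
the threshold with it.

\begin{corollary}
Suppose that $m$ divides $n$. Then an $(m,n,w)$-domination mapping exists
if and only if $|\cB(n,w)|\ge2^m$.
\end{corollary}

\begin{proof}
Necessity follows from injectivity. For sufficiency, take $m$ blocks of
size $n/m$. An invariant set $X$ is now closed under all permutations
of $[m]$. If $X$ has a heavy word, then every $\sigma(y)$ lies in a
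permuted copy of that word, and $|N(X)|=|\cR|\ge2^m\ge|X|$. Otherwise
$|N(X)|\ge|t(X)|=|X|$. Now apply Lemma~\ref{lem:sym}.
\end{proof}

Lemma~\ref{lem:key} likewise assumes nothing about the size of $m$. Its
two conditions are also necessary for the given graph $G$, since the
$2^{m-1}$ words with $x_m=0$ must be mapped into $\cR_0$.

\begin{example}
A domination mapping is \emph{perfect} if it is a bijection. Perfect
mappings with parameters $(12,90,2)$ and $(11,23,3)$ were obtained
in~\cite{CEKV} by computer. Their existence follows from
Lemma~\ref{lem:key}. For the first, take eleven blocks of size $8$ and
one of size $2$, so that $|\cR|=2^{12}$ and
$|\cR_0|=|\cB(88,2)|=3917\ge2^{11}$. For the second, take ten blocks of
size $2$ and one of size $3$, so that $|\cR|=2^{11}$ and
$|\cR_0|=|\cB(20,3)|=1351\ge2^{10}$.
\hfill$\Box$
\end{example}

\end{document}
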